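\documentclass[onecolumn,english]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ea}{\mathrm{ea}}

\begin{document}
\title{The Dispersion of Bosonic Gaussian Channels via Photon-Number Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order classical capacity of the phase-insensitive bosonic Gaussian channels (pure loss, thermal loss, additive noise and amplification) under a photon-number constraint, allowing arbitrary entangled codewords and collective measurements. We use a bosonic version of the type deviation framework of Li and Li, in which the total photon number serves as the type. For the pure-loss channel, the dispersion is strictly smaller than the one in the achievability bound of Wilde, Renes and Guha, which answers their question of whether that bound is optimal. We also find the second-order term under a mean energy constraint, the third-order term in the absence of a phase reference, and the dispersion with entanglement assistance.
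\end{abstract}

\section{Introduction}

The capacity $\sC$ of a channel is the growth rate of $M^{*}(n,\epsilon)$, the largest number of messages that can be sent in $n$ uses with error probability $\epsilon$. A second-order result also gives the leading correction at finite $n$, usually as
\[
\ln M^{*}(n,\epsilon)=n\sC-\sqrt{n\sV}\,\Q^{-1}(\epsilon)+o(\sqrt{n}),
\]
where $\sV$ is the dispersion and $\Q$ is the Gaussian tail function. For instance, the complex additive white Gaussian noise (AWGN) channel with signal-to-noise ratio $\mathsf{P}$ has $\sC=\ln(1+\mathsf{P})$ and $\sV=\mathsf{P}(\mathsf{P}+2)/(1+\mathsf{P})^{2}$ \cite{hayashi,ppv}.

The quantum counterparts of the AWGN channel are the phase-insensitive bosonic Gaussian channels, the standard models of optical fibers, free-space links and amplifiers. Their capacity was found in \cite{pureloss} for pure loss and in \cite{ggch} in general. The strong converse fails if only the mean photon number is constrained \cite{ww}. It holds under the \emph{occupation constraint}, which requires the total photon number to stay within budget with probability close to one \cite{ww,bgww}.

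Much less is known at second order. Wilde, Renes and Guha \cite{wrg} proved an achievability bound for the pure-loss channel using coherent states, and asked whether it is optimal. Further achievability bounds with energy constraints appear in \cite{omw}. Exact second-order results are available for image-additive channels \cite{tt}, and recently for several other classes, including qubit channels \cite{songfang}. The conjecture of \cite{dtw} on entanglement-assisted coding in finite dimension has also been proved \cite{ea1} (see also \cite{ea2}). As far as we know, none of these results gives the dispersion of a lossy or noisy bosonic channel with a photon-number constraint.

There is an obstacle on each side. For achievability, a coherent state has a Poisson photon number, so its energy fluctuates at order $\sqrt{n}$ even when its amplitude is fixed. For the converse, the Gaussian majorization theorem \cite{ghm} controls the eigenvalues of the output state, but not the energies at which they occur. With thermal noise, the log-eigenvalue and the energy both fluctuate at order $\sqrt{n}$, and the dispersion depends on their correlation.

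Our starting point is the type deviation framework of Li and Li \cite{lili}, developed for classical coding with side information. It follows the $\sqrt{n}$-scale deviation of the type through each stage of a scheme, and evaluates information densities as linear functions of that deviation. The part of the deviation that the encoder controls is treated as a design variable, which need not be Gaussian, and is realized by a general constant-composition code.

We carry this idea over to bosonic channels. Permutations are replaced by passive interferometers, and type classes by the subspaces of fixed total photon number. Our constant-composition codeword is a number state in a random superposition of the $n$ modes. It removes the Poisson fluctuation, which turns out to belong to the controllable part of the deviation. The results are as follows.
\begin{itemize}
\item \textbf{The dispersion.} For a channel with gain $\tau$ and $\nu$ noise photons at the output, and a budget of $\sS$ photons per use, the dispersion under the occupation constraint is
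\begin{equation}
\sV=\tau\sS(2\nu+1-\tau)\beta(\mu)^{2}+\nu(\nu+1)\big(\beta(\nu)-\beta(\mu)\big)^{2},\label{eq:V}
\end{equation}
where $\mu:=\tau\sS+\nu$ and $\beta(x):=\ln(1+1/x)$ (Theorem \ref{thm:disp}). Coherent-state codes cannot attain it (Section \ref{sec:compare}).
\item \textbf{Arbitrary deviations.} We find the optimal error probability for every distribution of the total photon number (Theorem \ref{thm:main}). Optimizing this distribution gives the second-order term under a mean constraint, which has order $\sqrt{n\ln n}$ (Section \ref{sec:mean}).
\item \textbf{The third-order term.} For codes that use no phase reference, we determine $\ln M^{*}$ to within $O(1)$ (Section \ref{sec:third}).
\item \textbf{Entanglement assistance.} The same approach gives the entanglement-assisted dispersion in closed form (Section \ref{sec:ea}).
\end{itemize}

The framework of \cite{lili} concerns achievability only. Our unassisted converses come from a majorization theorem of Lieb and Solovej \cite{ls}, which we apply separately to each output photon number. We do not treat phase-sensitive or phase-conjugating channels.

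\section{Preliminaries}

\subsection{Notations}

Information is measured in nats. Let $g(x):=(x+1)\ln(x+1)-x\ln x$, so that $g'=\beta$ and $g(x)=\ln(x+1)+x\beta(x)$. Let $\Phi:=1-\Q$. The thermal state $\theta_{x}$ is diagonal in the number basis, with the geometric probabilities $\theta_{x}(j)=x^{j}/(x+1)^{j+1}$, which have mean $x$ and variance $x(x+1)$. The positive part of an operator is written $(\cdot)_{+}$. The letter $c$ and the constants in $O(\cdot)$ may depend on the channel and on fixed parameters, but not on $n$ or on the code.

The Fock space of $n\ge2$ modes, with annihilation operators $a_{1},\ldots,a_{n}$, is $\bigoplus_{k\ge0}\HH_{k}$. Here $\HH_{k}$ is the eigenspace of the total photon number $\hat{N}$ with eigenvalue $k$. We write $P_{k}$ for its projector and $d(k):=\binom{n+k-1}{k}$ for its dimension, with $d(-1):=0$. The group $U(n)$ of passive interferometers acts irreducibly on each $\HH_{k}$, and these representations are inequivalent. For a unit vector $u\in\mathbb{C}^{n}$, the state with $k$ photons in mode $u$ is
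\[
|k;u\rangle:=\frac{1}{\sqrt{k!}}\Big(\sum_{i}u_{i}a_{i}^{\dagger}\Big)^{k}|0\rangle.
\]
For fixed $x>0$ and $|m-nx|\le nx/2$, Stirling's formula gives $\ln d(m)=ng(m/n)-\frac{1}{2}\ln n+O(1)$. Expanding $g$ at $x$,
\begin{equation}
\ln d(m)=n\ln(x+1)+\beta(x)m-\tfrac{1}{2}\ln n+O\Big(1+\frac{(m-nx)^{2}}{n}\Big).\label{eq:stirling}
\end{equation}

\subsection{Channels and Codes}

The phase-insensitive channel $\Lambda$ with parameters $\nu\ge0$ and $0<\tau\le\nu+1$ maps the coherent state of amplitude $\alpha$ to $\theta_{\nu}$ displaced by $\sqrt{\tau}\alpha$. Attenuators have $\tau<1$, additive-noise channels have $\tau=1$, and amplifiers have $\tau>1$. Pure loss is the case $\nu=0$. We exclude the identity channel $(\tau,\nu)=(1,0)$.

The channel $\Lambda$ is a pure loss of transmissivity $\eta:=\tau/(\nu+1)$ followed by a quantum-limited amplifier of gain $\nu+1$ \cite{decomp}. Let $\T(\rho):=\sum_{i}a_{i}^{\dagger}\rho a_{i}$ and $\T^{*}(\rho):=\sum_{i}a_{i}\rho a_{i}^{\dagger}$. The Kraus operators of the two factors \cite{kraus} give $\Lambda^{\otimes n}=\mathcal{A}\circ\mathcal{L}$, where
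\begin{align}
\mathcal{L}(\rho) & =\sum_{l\ge0}\frac{(1-\eta)^{l}}{l!}\,\eta^{\hat{N}/2}(\T^{*})^{l}(\rho)\,\eta^{\hat{N}/2},\label{eq:loss}\\
\mathcal{A}(\rho) & =\sum_{j\ge0}\frac{\nu^{j}}{j!\,(\nu+1)^{n+j}}\,\T^{j}\big((\nu+1)^{-\hat{N}/2}\rho\,(\nu+1)^{-\hat{N}/2}\big).\label{eq:amp}
\end{align}
In particular, $\Lambda^{\otimes n}$ is covariant under $U(n)$.

A code consists of arbitrary $n$-mode states $\rho_{1},\ldots,\rho_{M}$ and a measurement $T_{1},\ldots,T_{M}$. Its error probability is $P_{e}:=1-M^{-1}\sum_{w}\Tr[T_{w}\Lambda^{\otimes n}(\rho_{w})]$. Its \emph{photon number} is the random variable $K$ with
\[
\PP(K=k)=\frac{1}{M}\sum_{w}\Tr[P_{k}\rho_{w}].
\]
Given $\sS>0$, we put
\[
k_{0}:=\lfloor n\sS\rfloor,\qquad\mu:=\tau\sS+\nu,\qquad\sC:=g(\mu)-g(\nu),\qquad\lambda:=\frac{\mathrm{d}\sC}{\mathrm{d}\sS}=\tau\beta(\mu),
\]
and define $\sV$ by (\ref{eq:V}). Terms containing $\beta(\nu)$ are omitted when $\nu=0$. Since $\Lambda$ is not the identity, $2\nu+1-\tau>0$, and so $\sV>0$.

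\section{Photon-Number Deviations}

\subsection{Propagation through the Channel}

Let $F_{k}:=\Lambda^{\otimes n}(|k;u\rangle\langle k;u|)$, and choose a basis of modes whose first element is $u$. By covariance,
\[
F_{k}=\Lambda(|k\rangle\langle k|)\otimes\theta_{\nu}^{\otimes(n-1)},
\]
which is diagonal in the corresponding number basis. Let $X_{k}$ be the number of output photons in mode $u$, with probability mass function $p_{k}$, and let $Y$ be the number in all other modes. By (\ref{eq:loss}) and (\ref{eq:amp}) for one mode, we can take
\begin{equation}
X_{k}=\Gamma_{0}+\sum_{i=1}^{k}\xi_{i}(1+\Gamma_{i}),\qquad Y=\sum_{i=2}^{n}\Gamma'_{i},\label{eq:counts}
\end{equation}
where $\xi_{i}\sim\mathrm{Bern}(\eta)$ and $\Gamma_{i},\Gamma'_{i}\sim\theta_{\nu}$ are independent of each other and of $K$. Each term $\xi_{i}(1+\Gamma_{i})$ has mean $\tau$ and variance $v:=\tau(2\nu+1-\tau)$.

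Call $(K-n\sS)/\sqrt{n}$ the \emph{deviation} of the input. If it converges in distribution to $G$, then by (\ref{eq:counts}),
\begin{equation}
\Big(\frac{X_{K}-n\tau\sS}{\sqrt{n}},\frac{Y-n\nu}{\sqrt{n}}\Big)\to(\tau G+G_{X},\,G_{Y}),\label{eq:dev}
\end{equation}
where $G$, $G_{X}\sim\mathrm{N}(0,\sS v)$ and $G_{Y}\sim\mathrm{N}(0,\nu(\nu+1))$ are independent. This is the analogue of the rule for memoryless channels in \cite{lili}.

\subsection{Information Densities}

We use the information density $\iota_{k}$ and its linearization $Z_{k}$, defined by
\begin{align*}
\iota_{k} & :=\ln d(X_{k}+Y)-\ln d(Y),\\
Z_{k} & :=n\ln(\mu+1)-(n-1)\ln(\nu+1)+\beta(\mu)(X_{k}+Y)-\beta(\nu)Y.
\end{align*}
Both are nondecreasing in $k$ under the coupling (\ref{eq:counts}). Moreover,
\begin{equation}
\EE[Z_{k}]=n\sC+\lambda(k-n\sS)+g(\nu),\qquad\mathrm{Var}[Z_{k}]=n\sV+O(1+|k-n\sS|).\label{eq:moments}
\end{equation}
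Let $\sigma:=\theta_{\mu}^{\otimes n}$, whose eigenvalue on $\HH_{m}$ is $s(m):=(\mu+1)^{-n}e^{-\beta(\mu)m}$. The states $F_{k}$ and $\sigma$ commute, and their log-likelihood ratio is $Z_{k}+\ln p_{k}(X_{k})$. Therefore, for $\gamma>0$,
\begin{equation}
\Tr(F_{k}-\gamma\sigma)_{+}\le\PP\big(Z_{k}+\ln p_{k}(X_{k})>\ln\gamma\big)\le\PP(Z_{k}>\ln\gamma).\label{eq:hockey}
\end{equation}
The next proposition, proved in Appendix \ref{app:clt}, evaluates both densities in terms of the deviation. Let $\chi:=1/2$ if $\nu=0$, and $\chi:=0$ otherwise.

\begin{prop}\label{prop:clt}
For every $L'>0$ there is $c$ such that the following hold for $n\ge c$ and all $y\in\mathbb{R}$.
\begin{enumerate}
\item If $|k-n\sS|\le L'\sqrt{n\ln n}$ and $J\in\{Z_{k},\iota_{k}\}$, then
\[
\Phi\Big(\frac{y-c\ln n}{\sqrt{n\sV}}\Big)-\frac{c}{\sqrt{n}}\le\PP\big(J\le n\sC+\lambda(k-n\sS)+y\big)\le\Phi\Big(\frac{y+c\ln n}{\sqrt{n\sV}}\Big)+\frac{c}{\sqrt{n}}.
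\]
\item $\PP(\iota_{k_{0}}\le n\sC-\chi\ln n+y\sqrt{n})\le\Phi(y/\sqrt{\sV})+c/\sqrt{n}$.
\end{enumerate}
\end{prop}

\section{Bosonic Constant-Composition Codes}

\subsection{An Achievability Bound}

The following bound takes the place of the Poisson matching lemma in \cite{lili}. Encodings by random interferometers were studied in \cite{fanizza}. Our estimate for the square-root measurement adapts one that is familiar for pure states \cite{hausladen,montanaro}.

\begin{prop}\label{prop:ach}
For every $M$ and every distribution of $K$, there is a code with codewords $\rho_{w}=\sum_{k}\PP(K=k)|k;u_{w}\rangle\langle k;u_{w}|$ and
\[
P_{e}\le\EE\Big[\min\big\{1,\,2\sqrt{Me^{-\iota_{K}}}\big\}\Big].
\]
\end{prop}

\begin{IEEEproof}
Draw $u_{1},\ldots,u_{M}$ independently and uniformly from the unit sphere. The decoder first measures the total photon number $m$. For $0\le b\le m$, let $\Pi_{m,b}(u)$ project onto the subspace of $\HH_{m}$ with exactly $b$ photons outside mode $u$. Its rank is $d(b)-d(b-1)$. Put $r:=d(m)/M$ and
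\[
f_{b}:=\sqrt{r/d(b)}\;\mathbf{1}\{d(b)\le r\},\qquad D(u):=\sum_{b}f_{b}\Pi_{m,b}(u).
\]
By Schur's lemma, $\EE[D(u)]$ equals $P_{m}$ times the scalar
\[
\frac{1}{d(m)}\sum_{b}f_{b}\big(d(b)-d(b-1)\big)\le\frac{\sqrt{r}}{d(m)}\int_{0}^{r}\frac{\mathrm{d}t}{\sqrt{t}}=\frac{2}{M}.
\]
Let $\Sigma:=\sum_{w}D(u_{w})$. Decode with $T_{w}:=\Sigma^{-1/2}D(u_{w})\Sigma^{-1/2}$ on the support of $\Sigma$, and arbitrarily elsewhere.

Fix $u_{1}$ and a unit vector $e$ in the range of $\Pi_{m,b}(u_{1})$, where $f_{b}>0$. Since $D(u_{1})\ge f_{b}|e\rangle\langle e|$, the vector $e$ lies in the support of $\Sigma$, and
\[
\langle e|T_{1}|e\rangle\ge f_{b}\langle e|\Sigma^{-1/2}|e\rangle^{2}\ge\frac{f_{b}}{\langle e|\Sigma|e\rangle},
\]
where the last step uses the convexity of $t^{-1/2}$. The denominator has mean at most $f_{b}+2$ over $u_{2},\ldots,u_{M}$. By Jensen's inequality, the average error on $e$ is at most $2/(f_{b}+2)\le2\sqrt{Md(b)/d(m)}$. If $f_{b}=0$, this last expression exceeds $1$ and is again an upper bound.

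The output for message $1$ is a mixture of such vectors $e$, with $(m,b)$ distributed as $(X_{K}+Y,Y)$. The same holds for every message. So the bound holds on average over the codebook, and hence for some codebook.
\end{IEEEproof}

\subsection{Optimality of Number States}

We now show that no other codewords do appreciably better. For an operator $A\ge0$, let $\Vert A\Vert_{(t)}$ be the sum of its $t$ largest eigenvalues.

\begin{lem}[Lieb and Solovej \cite{ls}]\label{lem:ls}
For every state $\rho$ on $\HH_{r}$, every unit vector $u$, and all integers $j\ge0$ and $t\ge1$,
\[
\Vert\T^{j}(\rho)\Vert_{(t)}\le\big\Vert\T^{j}(|r;u\rangle\langle r;u|)\big\Vert_{(t)}.
\]
\end{lem}

Up to normalization, $\T^{j}$ is the optimal cloning map \cite{werner}, whose connection with amplification is well known \cite{swz}.

\begin{prop}\label{prop:major}
Let $\Upsilon=\sum_{m}y_{m}P_{m}$ with $y_{m}\ge0$. For every $n$-mode state $\rho$,
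\[
\Tr\Big(\sum_{m}P_{m}\Lambda^{\otimes n}(\rho)P_{m}-\Upsilon\Big)_{+}\le\sum_{k}\Tr[P_{k}\rho]\,\Tr(F_{k}-\Upsilon)_{+}.
\]
If $\rho$ is supported on $\HH_{k}$, its output photon number is distributed as $X_{k}+Y$.
\end{prop}

\begin{IEEEproof}
Every Kraus operator in (\ref{eq:loss}) and (\ref{eq:amp}) changes the photon number by a fixed amount. Hence $P_{m}\Lambda^{\otimes n}(\rho)P_{m}$ is unchanged when $\rho$ is replaced by $\sum_{k}P_{k}\rho P_{k}$. By the convexity of $\Tr(\cdot)_{+}$, we may assume that $\rho$ is supported on one $\HH_{k}$. Then
\begin{equation}
P_{m}\Lambda^{\otimes n}(\rho)P_{m}=\sum_{r=0}^{\min\{k,m\}}c_{k,r,m}\,\T^{m-r}(\rho^{(r)}),\label{eq:block}
\end{equation}
where $\rho^{(r)}:=\frac{r!}{k!}(\T^{*})^{k-r}(\rho)$ is a state on $\HH_{r}$, and the coefficients $c_{k,r,m}\ge0$ do not depend on $\rho$. The map $\T$ multiplies traces on $\HH_{r}$ by $n+r$. So the trace of (\ref{eq:block}) does not depend on $\rho$, which proves the last claim.

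For $\rho=|k;u\rangle\langle k;u|$ we have $\rho^{(r)}=|r;u\rangle\langle r;u|$. In this case $\T^{m-r}(\rho^{(r)})$ is diagonal in the number basis, with eigenvalue $(m-r)!\binom{a}{r}$ on each vector having $a$ photons in mode $u$. This eigenvalue is nondecreasing in $a$ for every $r$. Thus one ordering of the basis sorts all the summands of (\ref{eq:block}), and $\Vert\cdot\Vert_{(t)}$ is additive over them. For general $\rho$, the triangle inequality and Lemma \ref{lem:ls} now give
\[
\Vert P_{m}\Lambda^{\otimes n}(\rho)P_{m}\Vert_{(t)}\le\sum_{r}c_{k,r,m}\big\Vert\T^{m-r}(|r;u\rangle\langle r;u|)\big\Vert_{(t)}=\Vert P_{m}F_{k}P_{m}\Vert_{(t)}.
\]
To finish, use $\Tr(A-y_{m}P_{m})_{+}=\max_{t\ge0}(\Vert A\Vert_{(t)}-ty_{m})$ for $A\ge0$ on $\HH_{m}$, and sum over $m$.
\end{IEEEproof}

\subsection{A Converse Bound}

Codewords may also be superpositions of different photon numbers. We handle these with the following lemma, which combines a weighted pinching inequality with a triangle-inequality argument of the kind used in \cite{keli}.

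\begin{lem}\label{lem:split}
Let a state $\omega$ have a purification $\Psi=\Psi_{*}+\sum_{j}\Psi_{j}$, where the reduced operator of each $\Psi_{j}$ is at most $\Upsilon_{j}$. Let $\pi_{j}>0$ with $\sum_{j}\pi_{j}\le1$. Then for $0\le T\le I$,
\[
\sqrt{\Tr[T\omega]}\le\Vert\Psi_{*}\Vert+\Big(\sum_{j}\Tr[T\Upsilon_{j}]/\pi_{j}\Big)^{1/2}.
\]
\end{lem}

\begin{IEEEproof}
We have $\Vert\sqrt{T}\Psi\Vert\le\Vert\Psi_{*}\Vert+\sum_{j}\Vert\sqrt{T}\Psi_{j}\Vert$ and $\Vert\sqrt{T}\Psi_{j}\Vert^{2}\le\Tr[T\Upsilon_{j}]$. Apply the Cauchy--Schwarz inequality to the sum.
\end{IEEEproof}

\begin{prop}\label{prop:conv}
Every code with $M$ messages and photon number $K$ satisfies
\[
P_{e}\ge\PP(Z_{K}\le\ln M-4\ln n)-c/\sqrt{n}.
\]
\end{prop}

\begin{IEEEproof}
Put $\gamma:=M/n^{3}$. Fix a message $w$ and a purification $\Psi$ of $\omega:=\Lambda^{\otimes n}(\rho_{w})$. Within $\HH_{m}$, let $\Pi_{m}$ project onto the eigenvectors of $P_{m}\omega P_{m}$ with eigenvalue at most $\gamma s(m)$. Apply Lemma \ref{lem:split} with
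\[
\Psi_{m}=\Pi_{m}\Psi,\qquad\Upsilon_{m}=\gamma s(m)P_{m},\qquad\pi_{m}=\frac{1}{(m+1)(m+2)}.
\]
Writing $h_{w}:=\Vert\Psi_{*}\Vert^{2}\le1$ and $e_{w}:=\gamma\Tr[T_{w}\sigma(\hat{N}+1)(\hat{N}+2)]$, we obtain
\begin{equation}
\Tr[T_{w}\omega]\le h_{w}+2\sqrt{e_{w}}+e_{w}.\label{eq:he}
\end{equation}
Since $\sum_{w}T_{w}=I$, the average of $e_{w}$ over $w$ is $(\gamma/M)O(n^{2})=O(1/n)$.

The number $h_{w}$ is the sum, over all $m$, of the eigenvalues of $P_{m}\omega P_{m}$ that exceed $\gamma s(m)$. Any such eigenvalue $t$ satisfies $t\le(t-\gamma s(m)/n)_{+}+t/n$. By Proposition \ref{prop:major} with $\Upsilon=\gamma\sigma/n$, and by (\ref{eq:hockey}),
\[
h_{w}\le\sum_{k}\Tr[P_{k}\rho_{w}]\,\PP(Z_{k}>\ln M-4\ln n)+\frac{1}{n}.
\]
Now average (\ref{eq:he}) over $w$, using the concavity of the square root.
\end{IEEEproof}

\section{Second-Order Coding over Bosonic Gaussian Channels}

\subsection{Codes with an Arbitrary Deviation}

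We first determine the optimal error probability when the distribution of $K$ is prescribed. Any constraint on the photon number then becomes an optimization over this distribution.

\begin{thm}\label{thm:main}
For every $L>0$ there is $c$ such that the following hold for $n\ge c$, all $|x|\le L\sqrt{n\ln n}$, and every distribution of $K$.
\begin{enumerate}
\item Every code with photon number $K$ and $\ln M\ge n\sC+x$ has
\[
P_{e}\ge\EE\Big[\Q\Big(\frac{\lambda(K-n\sS)-x+c\ln n}{\sqrt{n\sV}}\Big)\Big]-\frac{c}{\sqrt{n}}.
\]
\item If $\ln M\le n\sC+x$, there is a code with $M$ messages, in which each codeword has the photon-number distribution of $K$, with
\[
P_{e}\le\EE\Big[\Q\Big(\frac{\lambda(K-n\sS)-x-c\ln n}{\sqrt{n\sV}}\Big)\Big]+\frac{c}{\sqrt{n}}.
\]
\end{enumerate}
\end{thm}

Letting $n\to\infty$ gives a statement in the language of \cite{lili}.

\begin{cor}\label{cor:dev}
Suppose that $(K-n\sS)/\sqrt{n}$ converges in distribution to a random variable $G\in[-\infty,\infty]$, and that $\ln M=n\sC-\mathsf{W}\sqrt{n}+o(\sqrt{n})$. Then the optimal error probability among codes with photon number $K$ converges to $\EE[\Q((\mathsf{W}+\lambda G)/\sqrt{\sV})]$.
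\end{cor}

The formula can be read off from (\ref{eq:dev}). The information density has deviation
\[
\lambda G+\beta(\mu)G_{X}-\big(\beta(\nu)-\beta(\mu)\big)G_{Y}.
\]
The encoder chooses the first term. The second comes from the loss and amplification of the signal photons, and the third from the noise photons in the other $n-1$ modes. The last two are beyond the encoder's control, and their variances add up to $\sV$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We proceed in three steps.

\textbf{1) Reduction to information densities.} Under the respective assumptions on $M$, Propositions \ref{prop:conv} and \ref{prop:ach} give
\[
P_{e}\ge\EE[\ell(K)]-c/\sqrt{n},\qquad P_{e}\le\EE[\bar{\ell}(K)]+2/\sqrt{n},
\]
where $\ell(k):=\PP(Z_{k}\le n\sC+x-4\ln n)$ and $\bar{\ell}(k):=\PP(\iota_{k}\le n\sC+x+\ln n)$. It suffices to bound $\ell(k)$ from below and $\bar{\ell}(k)$ from above by the stated $\Q$-terms, up to $O(n^{-1/2})$, uniformly in $k$.

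\textbf{2) Photon numbers near $n\sS$.} Let $L':=(L+2\sqrt{\sV})/\lambda$. For $|k-n\sS|\le L'\sqrt{n\ln n}$, both bounds follow from part 1 of Proposition \ref{prop:clt}.

\textbf{3) Other photon numbers.} At and above the largest integer in this window, both $\Q$-terms are at most $\Q((2-o(1))\sqrt{\ln n})\le n^{-1/2}$. The bound on $\ell(k)$ is then trivial. The bound on $\bar{\ell}(k)$ follows from the one at the endpoint, because $\bar{\ell}$ is nonincreasing. At and below the smallest integer in the window, both $\Q$-terms are at least $1-n^{-1/2}$. There the bound on $\bar{\ell}(k)$ is trivial, and the bound on $\ell(k)$ follows because $\ell$ is nonincreasing.
\end{IEEEproof}

\subsection{The Dispersion}

Let $M^{*}(n,\epsilon,\delta)$ be the largest size of a code with $P_{e}\le\epsilon$ that obeys the occupation constraint $\PP(K>n\sS)\le\delta$. For $\delta=0$, every codeword has at most $n\sS$ photons with certainty, in analogy with the maximal power constraint for the AWGN channel.

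\begin{thm}\label{thm:disp}
For $0<\epsilon<1$ and any nonnegative sequence $\delta_{n}\to0$,
\[
\ln M^{*}(n,\epsilon,\delta_{n})=n\sC-\sqrt{n\sV}\,\Q^{-1}(\epsilon)+O(\ln n+\delta_{n}\sqrt{n}).
\]
\end{thm}

\begin{IEEEproof}
Apply Theorem \ref{thm:main} with $L=1$. For achievability, take $K=k_{0}$ and $x=-\sqrt{n\sV}\Q^{-1}(\epsilon-c/\sqrt{n})-c\ln n-\lambda$. For the converse, take $x=-\sqrt{n\sV}\Q^{-1}(\epsilon+\delta_{n}+2c/\sqrt{n})+c\ln n$. Since $K\le n\sS$ with probability at least $1-\delta_{n}$, any admissible code with $\ln M\ge n\sC+x$ has $P_{e}\ge\epsilon+c/\sqrt{n}$. Expanding $\Q^{-1}$ around $\epsilon$ completes the proof.
\end{IEEEproof}

\subsection{Comparison with Existing Bounds}\label{sec:compare}

\begin{itemize}
\item Wilde--Renes--Guha \cite{wrg}: For pure loss, independent Gaussian coherent states, which meet the energy budget on average, give an achievability bound with dispersion
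\[
\sV_{\mathrm{WRG}}=\tau\sS(\tau\sS+1)\beta(\tau\sS)^{2},\qquad\text{whereas}\qquad\sV=\tau(1-\tau)\sS\,\beta(\tau\sS)^{2}.
\]
The ratio is $\sV/\sV_{\mathrm{WRG}}=(1-\tau)/(1+\tau\sS)$, which is $1/12$ for $\tau=1/2$ and $\sS=10$. Thus for $\epsilon<1/2$ their bound can be exceeded even under the strictest constraint $\delta=0$. For $\epsilon>1/2$ it is not achievable under the occupation constraint. Corollary \ref{cor:dev} explains the gap. Their ensemble has $G\sim\mathrm{N}(0,\sS(\sS+1))$, and $\sV_{\mathrm{WRG}}=\sV+\lambda^{2}\sS(\sS+1)$. So their bound is optimal among codes with that deviation.

\item General coherent-state codes: Suppose that all codewords are mixtures of coherent states, and that $\delta_{n}\to0$. Then $K$ is Poisson with a random mean $\bar{K}$. For fixed $y>0$, the conditional probability of $K>n\sS$ is bounded away from zero on the event $\bar{K}\ge n\sS-y\sqrt{n}$, so this event has vanishing probability. Outside it, Chebyshev's inequality gives $\PP(K\ge n\sS-y\sqrt{n}/2\mid\bar{K})\le4\sS/y^{2}$. Hence $G=-\infty$, and $P_{e}\to1$ for every finite $\mathsf{W}$ by Corollary \ref{cor:dev}. Coherent states achieve the capacity, but a finite second-order term requires nonclassical light.

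\item The AWGN channel \cite{hayashi,ppv}: If $\tau=1$, $\sS=\mathsf{P}\nu$ and $\nu\to\infty$, then $\sC\to\ln(1+\mathsf{P})$ and $\sV\to\mathsf{P}(\mathsf{P}+2)/(1+\mathsf{P})^{2}$, the classical values.
\end{itemize}

\section{Second-Order Coding with a Mean Energy Constraint}\label{sec:mean}

Let $M_{\mathrm{mean}}^{*}(n,\epsilon)$ be the largest size of a code with $P_{e}\le\epsilon$ and $\EE[K]\le n\sS$. Wilde and Winter \cite{ww} observed that rate can be traded against error under this constraint, by sometimes sending the vacuum. We show that a two-point distribution of $K$ is optimal to second order. The answer has the same form as for the AWGN channel with a long-term power constraint \cite{ycdp}.

\begin{thm}\label{thm:mean}
Let $0<\epsilon<1$, and let $\sC',\sV',\lambda'$ be the values of $\sC,\sV,\lambda$ at $\sS':=\sS/(1-\epsilon)$. Then
\[
\ln M_{\mathrm{mean}}^{*}(n,\epsilon)=n\sC'-\sqrt{\sV'n\ln n}+O(\sqrt{n}).
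\]
The same holds if the mean constraint is imposed on each codeword.
\end{thm}

\begin{IEEEproof}
Let $c$ be the constant of Theorem \ref{thm:main} at $\sS'$, with $L=2\sqrt{\sV'}$.

\textbf{1) Achievability.} Put $p:=1-\epsilon+(c+1)/\sqrt{n}$ and $k:=\lfloor n\sS/p\rfloor=n\sS'-O(\sqrt{n})$. Let $K=k$ with probability $p$, and $K=0$ otherwise. With $x=\lambda'(k-n\sS')-c\ln n-\sqrt{\sV'n\ln n}$, we get
\[
P_{e}\le1-p+\Q(\sqrt{\ln n})+c/\sqrt{n}\le\epsilon.
\]

\textbf{2) Converse.} Take $x=-\sqrt{\sV'n\ln n}+a\sqrt{n}$ for a constant $a>0$. Let $y(k)$ be the argument of $\Q$ in part 1 of Theorem \ref{thm:main} when $K=k$. It equals $\sqrt{\ln n}$ at $k_{1}:=n\sS'+(a\sqrt{n}-c\ln n)/\lambda'$. With $c_{1}:=1+2\sqrt{\sV'}/(\lambda'\sS')$, we claim that for large $n$ and all $k\ge0$,
\begin{equation}
\Q(y(k))\ge1-k/k_{1}-c_{1}/\sqrt{n}.\label{eq:line}
\end{equation}
Put $t:=\sqrt{\ln n}-y(k)$, so that $1-k/k_{1}\le c_{1}\max\{t,0\}/\sqrt{n}$. If $t\le1$, the right side of (\ref{eq:line}) is nonpositive. If $t>1$ and $y(k)\ge0$, then
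\[
\Q(y(k))\ge(t-\tfrac{1}{2})\,\Phi'(\sqrt{\ln n}-\tfrac{1}{2})\ge c_{1}t/\sqrt{n},
\]
because $\sqrt{n}\,\Phi'(\sqrt{\ln n}-\frac{1}{2})\to\infty$. If $y(k)<0$, then $\Q(y(k))\ge1/2$, which suffices for $k\ge k_{1}/2$. For $k<k_{1}/2$, $-y(k)$ is of order $\sqrt{n}$, so $\Q(y(k))\ge1-n^{-1/2}$. This proves (\ref{eq:line}).

It follows that any admissible code with $\ln M\ge n\sC'+x$ has
\[
P_{e}\ge1-\frac{n\sS}{k_{1}}-\frac{c+c_{1}}{\sqrt{n}}=\epsilon+\frac{1}{\sqrt{n}}\Big(\frac{(1-\epsilon)a}{\lambda'\sS'}-c-c_{1}+o(1)\Big).
\]
This exceeds $\epsilon$ when $a$ is a large enough constant.
\end{IEEEproof}

\section{Third-Order Coding without a Phase Reference}\label{sec:third}

If the terminals share no phase reference, the whole block undergoes a uniformly random phase rotation. This is equivalent to allowing only codewords that commute with $\hat{N}$. Let $M_{\mathrm{inv}}^{*}(n,\epsilon)$ be the largest size of such a code with $P_{e}\le\epsilon$ and $K\le n\sS$ almost surely.

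\begin{thm}\label{thm:third}
For $0<\epsilon<1$, with $\chi=1/2$ for pure loss and $\chi=0$ otherwise,
\[
\ln M_{\mathrm{inv}}^{*}(n,\epsilon)=n\sC-\sqrt{n\sV}\,\Q^{-1}(\epsilon)-\chi\ln n+O(1).
\]
\end{thm}

The lower bound also applies to $M^{*}(n,\epsilon,0)$. We do not determine whether a phase reference can increase the coefficient of $\ln n$.

\begin{IEEEproof}
\textbf{1) Achievability.} Take $K=k_{0}$. The bound of Proposition \ref{prop:ach} equals $\PP(\iota_{k_{0}}\le\ln(4M)+2\Theta)$, where $\Theta\sim\mathrm{Exp}(1)$ is independent of $\iota_{k_{0}}$. Condition on $\Theta$ and apply part 2 of Proposition \ref{prop:clt}. Since $\Phi$ is Lipschitz,
\[
P_{e}\le\Phi\Big(\frac{\ln M-n\sC+\chi\ln n}{\sqrt{n\sV}}\Big)+O(n^{-1/2}),
\]
which gives the lower bound.

\textbf{2) A common converse bound.} Consider an optimal code. By Step 1 and Theorem \ref{thm:disp}, $\ln M=n\sC+O(\sqrt{n})$. Its output states commute with $\hat{N}$. For $\Upsilon$ as in Proposition \ref{prop:major}, the inequality $\Tr[T\omega]\le\Tr(\omega-\Upsilon)_{+}+\Tr[T\Upsilon]$ therefore gives
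\begin{equation}
1-\epsilon\le\max_{k\le k_{0}}\Tr(F_{k}-\Upsilon)_{+}+\Tr[\Upsilon]/M.\label{eq:meta}
\end{equation}
Also, the Berry--Esseen theorem gives a constant $c_{0}$ with $\max_{a}p_{k}(a)\le c_{0}/\sqrt{n}$ for all $k\ge k_{0}/2$.

\textbf{3) The case $\nu>0$.} Take $\Upsilon=M\sigma/\sqrt{n}$. For $k<k_{0}/2$, the trace in (\ref{eq:meta}) is $O(1/n)$ by (\ref{eq:moments}), (\ref{eq:hockey}) and Chebyshev's inequality. For $k_{0}/2\le k\le k_{0}$, it is at most $\PP(Z_{k_{0}}>\ln(M/c_{0}))$ by the first inequality in (\ref{eq:hockey}). Hence
\[
1-\epsilon\le\PP\big(Z_{k_{0}}>\ln(M/c_{0})\big)+O(n^{-1/2}),
\]
and the Berry--Esseen theorem gives the upper bound.

\textbf{4) The case $\nu=0$.} Let $m_{*}$ be the largest $m$ with $d(m)\le M$, so that $m_{*}=n\mu+o(n)$. Take
\[
\Upsilon=\frac{c_{0}}{\sqrt{n}}\sum_{m\le m_{*}}P_{m}+\sum_{m\le3n\mu/4}P_{m}.
\]
We have $\sum_{m\le m_{*}}d(m)=d(m_{*})(n+m_{*})/n=O(M)$, and the trace of the second sum is exponentially smaller than $M$. Thus $\Tr[\Upsilon]/M=O(n^{-1/2})$.

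On $\HH_{m}$, the state $F_{k}$ has at most one nonzero eigenvalue, namely $p_{k}(m)$. For $k<k_{0}/2$, the trace in (\ref{eq:meta}) is at most $\PP(X_{k}>3n\mu/4)=O(1/n)$. For the other $k\le k_{0}$, it is at most $\PP(X_{k_{0}}>m_{*})$. The Berry--Esseen theorem then gives $m_{*}\le n\mu-\sqrt{n\sS v}\,\Q^{-1}(\epsilon)+O(1)$. Since $M<d(m_{*}+1)$, the upper bound follows from (\ref{eq:stirling}).
\end{IEEEproof}

\section{Second-Order Entanglement-Assisted Coding}\label{sec:ea}

Now the terminals share an arbitrary entangled state. Encoding message $w$ produces a joint state $\rho_{w}$ of the $n$ input modes and the receiver's share, whose marginal on that share does not depend on $w$. The input must have at most $n\sS$ photons with certainty. Let $M_{\ea}^{*}(n,\epsilon)$ be the largest size of such a code with $P_{e}\le\epsilon$.

Let $\phi:=\sum_{j}\sqrt{\theta_{\sS}(j)}|j\rangle|j\rangle$ be the two-mode squeezed vacuum. Keeping one mode $R$ and sending the other through $\Lambda$ gives a state $\omega_{RB}$. It is a two-mode squeezing of $\theta_{\nu_{-}}\otimes\theta_{\nu_{+}}$, where \cite{hw}
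\[
\nu_{\pm}:=\frac{\Delta-1\pm(\mu-\sS)}{2},\qquad\Delta:=\sqrt{(\sS+\mu+1)^{2}-4\tau\sS(\sS+1)}.
\]
Its mutual information is the entanglement-assisted capacity $\sC_{\ea}=g(\sS)+g(\mu)-g(\nu_{+})-g(\nu_{-})$. Define
\[
v_{\pm}:=\nu_{\pm}(\nu_{\pm}+1),\qquad b_{\pm}:=\pm\beta(\mu)-\beta(\nu_{\pm}),\qquad h:=(\sS-\nu_{-})/\Delta.
\]
Terms belonging to a mode with $\nu_{\pm}=0$ are omitted throughout.

\begin{thm}\label{thm:ea}
For $0<\epsilon<1$, we have $\ln M_{\ea}^{*}(n,\epsilon)=n\sC_{\ea}-\sqrt{n\sV_{\ea}}\,\Q^{-1}(\epsilon)+O(\ln n)$, where
\[
\sV_{\ea}:=b_{+}^{2}v_{+}+b_{-}^{2}v_{-}-\frac{\big(hb_{+}v_{+}+(1+h)b_{-}v_{-}\big)^{2}}{\sS(\sS+1)}.
\]
\end{thm}

For pure loss, this is $\sV_{\ea}=\tau(1-\tau)\sS\big(\beta(\tau\sS)+\beta((1-\tau)\sS)\big)^{2}$.

To interpret the formula, purify $\theta_{\nu_{\pm}}$ by two-mode squeezed vacua with partner modes $E_{\pm}$. This gives a pure Gaussian state $\Omega$ on $RBE$, where $E=E_{+}E_{-}$, with $\omega_{E}=\theta_{\nu_{+}}\otimes\theta_{\nu_{-}}$. Since $\omega_{R}=\theta_{\sS}$, the map $|j\rangle\mapsto\langle j|_{R}\Omega/\sqrt{\theta_{\sS}(j)}$ is a Stinespring isometry of $\Lambda$, and it takes $\phi$ to $\Omega$. The four photon counts $N_{R},N_{B},N_{+},N_{-}$ commute, so they form a classical random vector. They satisfy $N_{R}+N_{+}=N_{B}+N_{-}$. The information density is
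\begin{align*}
z & :=\ln\frac{\theta_{\nu_{+}}(N_{+})\,\theta_{\nu_{-}}(N_{-})}{\theta_{\sS}(N_{R})\,\theta_{\mu}(N_{B})}=\text{const}+\big(\beta(\sS)+\beta(\mu)\big)N_{R}+b_{+}N_{+}+b_{-}N_{-},
\end{align*}
and its mean is $\sC_{\ea}$.

The counts $N_{+}$ and $N_{-}$ are independent. In terms of the two thermal modes $c_{\pm}$, we have $a_{R}=\sqrt{1+h}\,c_{-}+\sqrt{h}\,c_{+}^{\dagger}$, where the value of $h$ is fixed by $\EE[N_{R}]=\sS$. Hence $\mathrm{Cov}[N_{R},N_{+}]=hv_{+}$ and $\mathrm{Cov}[N_{R},N_{-}]=(1+h)v_{-}$, and so
\begin{equation}
\sV_{\ea}=\mathrm{Var}[z]-\mathrm{Cov}[z,N_{R}]^{2}/\mathrm{Var}[N_{R}].\label{eq:Vea}
\end{equation}
Here $\mathrm{Var}[z]$ is the mutual information variance, which is the dispersion obtained from independent copies of $\phi$ \cite{dtw,omw}. The subtracted term is the part that the encoder controls, as for classical channels with cost \cite{kv,lili}.

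Let $Z$ and $K$ be the sums of $z$ and of $N_{R}$ over $n$ independent copies. The following lemma is proved in Appendix \ref{app:ea}.

\begin{lem}\label{lem:cond}
The slope $\lambda_{\ea}:=\mathrm{Cov}[z,N_{R}]/\mathrm{Var}[N_{R}]$ is positive. If $\sV_{\ea}>0$, then uniformly for $y$ in bounded sets and $k\le k_{0}$,
\[
\PP(Z>n\sC_{\ea}+y\sqrt{n}\mid K=k)\le\Q(y/\sqrt{\sV_{\ea}})+O(n^{-1/2}),
\]
with equality up to $O(n^{-1/2})$ when $k=k_{0}$.
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ea}]
Let $s_{R}(k)$ be the eigenvalue of $\theta_{\sS}^{\otimes n}$ on $\HH_{k}$, and let $q(k):=d(k)s_{R}(k)$. Put $\phi_{k}:=P_{k}^{R}\phi^{\otimes n}/\sqrt{q(k)}$ and $\Omega_{k}:=P_{k}^{R}\Omega^{\otimes n}/\sqrt{q(k)}$. Then $\phi_{k}$ is maximally entangled on $\HH_{k}\otimes\HH_{k}$, and $\Omega_{k}$ purifies its output. Consider a number-basis vector with $k$ photons in $R^{n}$, $m$ photons in $B^{n}$, and eigenvalue $\zeta$ for $\omega_{E}^{\otimes n}$. On this vector,
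\begin{equation}
Z=\ln\zeta-\ln s_{R}(k)-\ln s(m).\label{eq:Zea}
\end{equation}

\textbf{1) Code construction.} We use position-based coding \cite{ajw}. The terminals share $M$ copies of $\phi_{k_{0}}$, and message $w$ is sent by transmitting the sender's half of copy $w$. The receiver first measures the output photon number $m$. Let $\Pi_{m}$ project onto the eigenvalues of $\omega_{E}^{\otimes n}$ that exceed $nM/(d(k_{0})d(m))$. Let $T_{m}$ project onto the support of the reduced operator of $P_{m}^{B}\Pi_{m}\Omega_{k_{0}}$ on $R^{n}B^{n}$. Then
\[
\operatorname{rank}T_{m}\le\operatorname{rank}\Pi_{m}\le\frac{d(k_{0})d(m)}{nM}.
\]
The receiver applies the square-root measurement formed from the tests $T_{m}$ at the $M$ positions.

\textbf{2) Error bound.} Given $m$, the state at a wrong position is maximally mixed on $\HH_{k_{0}}\otimes\HH_{m}$, by covariance. It passes the test with probability at most $1/(nM)$. The correct position passes with probability at least $\sum_{m}\Vert P_{m}^{B}\Pi_{m}\Omega_{k_{0}}\Vert^{2}$.

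The Hayashi--Nagaoka inequality \cite{hn} states that for $0\le T\le I$, $T'\ge0$ and $a>0$,
\[
I-(T+T')^{-1/2}T(T+T')^{-1/2}\le(1+a)(I-T)+(2+a+a^{-1})T'.
\]
Taking $a=n^{-1/2}$ and using (\ref{eq:Zea}), we get
\[
P_{e}\le\PP\big(Z+\ln q(k_{0})+\ln(d(m)s(m))\le\ln(nM)\,\big|\,K=k_{0}\big)+O(n^{-1/2}).
\]
By Proposition \ref{prop:major}, $m$ is distributed as $X_{k_{0}}+Y$. So $m=n\mu+O(\sqrt{n\ln n})$ with probability $1-O(n^{-1/2})$. On this event, both logarithms added to $Z$ are $O(\ln n)$ by (\ref{eq:stirling}). Hence
\begin{equation}
P_{e}\le\PP(Z\le\ln M+c\ln n\mid K=k_{0})+O(n^{-1/2}).\label{eq:ea_ach}
\end{equation}

\textbf{3) Symmetrizing an arbitrary code.} Using shared randomness, the sender can apply a random interferometer and the receiver can undo it, without changing $P_{e}$. The input space is finite-dimensional, so finitely many interferometers reproduce the Haar average of the average input. We may therefore assume that the average input is $\bar{\rho}=\sum_{k\le k_{0}}\bar{p}_{k}P_{k}/d(k)$, which has the purification $\psi=\sum_{k}\sqrt{\bar{p}_{k}}\,\phi_{k}$.

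We next argue as in \cite{mw}. The state $M^{-1}\sum_{w}|w\rangle\langle w|\otimes\rho_{w}$ extends $\bar{\rho}$, so it is obtained from $\psi$ by a channel acting on $R^{n}$. Pull back the test of correct decoding through this channel. We obtain $0\le T\le I$ on $R^{n}B^{n}$ that accepts the output of $\psi$ with probability $1-P_{e}$. Since the receiver's share is independent of the message, $\Tr[T(\psi_{R}\otimes\sigma')]=1/M$ for every state $\sigma'$.

\textbf{4) Converse bound.} The output of $\psi$ is purified by $\Psi=\sum_{k}\sqrt{\bar{p}_{k}}\,\Omega_{k}$. Put $t:=\ln M-4\ln n$. Let $\Psi_{*}$ be the component of $\Psi$ with $Z>t$. Let $\Psi_{k,m}$ be the component with $Z\le t$ and photon numbers $k$ in $R^{n}$ and $m$ in $B^{n}$.

By (\ref{eq:Zea}), the reduced operator of $\Psi_{k,m}$ on $E^{n}$ has norm at most $(\bar{p}_{k}/q(k))\,e^{t}s_{R}(k)s(m)$. Its reduced operator on $R^{n}B^{n}$ has the same norm, and is thus at most
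\[
\Upsilon_{k,m}:=e^{t}\,\frac{\bar{p}_{k}P_{k}}{d(k)}\otimes s(m)P_{m}.
\]
With $1/\pi_{k,m}=(k_{0}+1)(m+1)(m+2)$, Step 3 gives
\[
\sum_{k,m}\frac{\Tr[T\Upsilon_{k,m}]}{\pi_{k,m}}=\frac{e^{t}(k_{0}+1)}{M}\Tr[\sigma(\hat{N}+1)(\hat{N}+2)]=O(1/n).
\]
By Lemma \ref{lem:split},
\begin{equation}
1-P_{e}\le\max_{k\le k_{0}}\PP(Z>\ln M-4\ln n\mid K=k)+O(n^{-1/2}).\label{eq:ea_conv}
\end{equation}

\textbf{5) Evaluation.} If $\sV_{\ea}>0$, apply Lemma \ref{lem:cond} to (\ref{eq:ea_ach}) and (\ref{eq:ea_conv}) with $y=-\sqrt{\sV_{\ea}}\Q^{-1}(\epsilon)\mp a/\sqrt{n}$ respectively, where $a$ is a large constant. If $\sV_{\ea}=0$, then $Z=n\sC_{\ea}+\lambda_{\ea}(K-n\sS)$ by (\ref{eq:Vea}), and the two bounds give the result directly.
\end{IEEEproof}

\appendices

\section{Proof of Proposition \ref{prop:clt}}\label{app:clt}

For part 1, $Z_{k}$ is a sum of $O(n)$ independent variables with bounded third moments, and its variance is of order $n$. By the Berry--Esseen theorem, its distribution function is within $O(n^{-1/2})$ of that of $\EE[Z_{k}]+\sqrt{\mathrm{Var}[Z_{k}]}\,N$, where $N\sim\mathrm{N}(0,1)$. By (\ref{eq:moments}), $\sqrt{\mathrm{Var}[Z_{k}]}=\sqrt{n\sV}+O(\sqrt{\ln n})$. Also $|N|\le\sqrt{\ln n}$ with probability $1-O(n^{-1/2})$. This proves the claim for $Z_{k}$.

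Whenever $X_{k}-n\tau\sS$ and $Y-n\nu$ are $o(n)$, (\ref{eq:stirling}) gives
\begin{equation}
\iota_{k}=Z_{k}-\chi\ln n+O\Big(1+\frac{(X_{k}-n\tau\sS)^{2}+(Y-n\nu)^{2}}{n}\Big).\label{eq:lin}
\end{equation}
Indeed, the two terms $\frac{1}{2}\ln n$ cancel if $\nu>0$, while $d(Y)=1$ if $\nu=0$. By the Berry--Esseen theorem, both differences are $O(\sqrt{n\ln n})$ with probability $1-O(n^{-1/2})$. On this event $\iota_{k}=Z_{k}+O(\ln n)$, which proves the claim for $\iota_{k}$.

For part 2, let $U$ be the vector $(X_{k_{0}},Y)$ with each coordinate standardized, omitting $Y$ if $\nu=0$. Then $Z_{k_{0}}=n\sC+\sqrt{n}\langle\alpha,U\rangle+O(1)$ for a deterministic vector $\alpha$ with $\Vert\alpha\Vert^{2}=\sV+O(1/n)$. Chebyshev's inequality gives $\Vert U\Vert\le n^{1/4}$ with probability at least $1-2n^{-1/2}$. By (\ref{eq:lin}), it therefore suffices to bound the probability that
\begin{equation}
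\langle\alpha,U\rangle\le y+c(1+\Vert U\Vert^{2})/\sqrt{n}.\label{eq:ball}
\end{equation}
The values of $U$ that violate (\ref{eq:ball}) form a convex set, so its sections along each coordinate are intervals. The coordinates of $U$ are independent. Replacing them one at a time by standard Gaussians thus changes the probability by $O(n^{-1/2})$.

For Gaussian $U$, let $U_{1}$ be its component along $\alpha$ and $U_{2}$ the orthogonal one, if any. Suppose that (\ref{eq:ball}) holds, that $\Vert U\Vert\le n^{1/4}$, and that $\langle\alpha,U\rangle>y$. Then $\Vert\alpha\Vert U_{1}\in(y,y+2c]$, so $U_{1}^{2}=O(1+y^{2})$. Given $U_{2}$, this confines $\Vert\alpha\Vert U_{1}$ to a subinterval of $(y,y+2c]$ of length $O((1+y^{2}+U_{2}^{2})/\sqrt{n})$. Its density there is $O(1/(1+y^{2}))$. So this event has probability $O(n^{-1/2})$ uniformly in $y$, and (\ref{eq:ball}) has probability at most $\Phi(y/\Vert\alpha\Vert)+O(n^{-1/2})=\Phi(y/\sqrt{\sV})+O(n^{-1/2})$.

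\section{Proof of Lemma \ref{lem:cond}}\label{app:ea}

\textbf{Step 1: The conditional generating function.} The state $\Omega$ is a centered pure Gaussian state with $N_{R}+N_{+}=N_{B}+N_{-}$. It is therefore proportional to $\exp(\sum_{i,j}H_{ij}a_{i}^{\dagger}a_{j}^{\dagger})|0\rangle$, where $i\in\{R,E_{+}\}$, $j\in\{B,E_{-}\}$ and $\Vert H\Vert<1$. By the singular value decomposition, this vector has squared norm $1/\det(I-HH^{\dagger})$. Rescaling the rows and columns of $H$ gives
\[
\EE\big[x_{R}^{N_{R}}x_{+}^{N_{+}}x_{B}^{N_{B}}x_{-}^{N_{-}}\big]=\frac{\det(I-HH^{\dagger})}{\det\big(I-\mathrm{diag}(x_{R},x_{+})\,H\,\mathrm{diag}(x_{B},x_{-})\,H^{\dagger}\big)}
\]
for positive arguments up to slightly more than $1$. The denominator is affine in $x_{R}$, and $z$ is affine in the counts. Hence, for $t$ near $0$,
\[
\EE[x^{N_{R}}e^{tz}]=\frac{e^{\kappa_{0}(t)}}{\sS+1-x\sS e^{\kappa_{1}(t)}},
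\]
where $\kappa_{0},\kappa_{1}$ are analytic near $0$ and vanish at $0$. Raising to the power $n$ and comparing coefficients of $x^{k}$ gives
\begin{equation}
\EE[e^{tZ}\mid K=k]=e^{n\kappa_{0}(t)+k\kappa_{1}(t)}.\label{eq:mgf}
\end{equation}
By analytic continuation, this holds on a complex disc that does not depend on $n$ or $k$.

Apply the laws of total expectation and total variance to (\ref{eq:mgf}) with $n=1$. Using (\ref{eq:Vea}), we find $\kappa_{1}'(0)=\lambda_{\ea}$, $\kappa_{0}'(0)+\sS\kappa_{1}'(0)=\sC_{\ea}$ and $\kappa_{0}''(0)+\sS\kappa_{1}''(0)=\sV_{\ea}$. Thus, given $K=n\sS-l$, the variable $Z$ has mean $n\sC_{\ea}-\lambda_{\ea}l$ and variance $n\sV_{\ea}-\kappa_{1}''(0)l$.

\textbf{Step 2: The slope is positive.} Keep the function $z$ and the Stinespring isometry fixed, but use the two-mode squeezed vacuum of mean $\tilde{\sS}$ as the input. Call the resulting state $\tilde{\omega}$. The conditional distribution of the counts given $N_{R}$ is unchanged, so the mean of $z$ becomes $\sC_{\ea}+\lambda_{\ea}(\tilde{\sS}-\sS)$. In terms of quantum relative entropies, this mean equals
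\[
I(R;B)_{\tilde{\omega}}+D(\tilde{\omega}_{B}\Vert\omega_{B})+D(\theta_{\tilde{\sS}}\Vert\theta_{\sS})-D(\tilde{\omega}_{E}\Vert\omega_{E}).
\]
By data processing for the complementary channel, it is at least $D(\tilde{\omega}_{B}\Vert\omega_{B})=D(\theta_{\tau\tilde{\sS}+\nu}\Vert\theta_{\mu})$. This tends to infinity as $\tilde{\sS}\to\infty$, so $\lambda_{\ea}>0$.

\textbf{Step 3: Gaussian approximation.} Assume $\sV_{\ea}>0$, and fix $\delta>0$ with $\delta|\kappa_{1}''(0)|\le\sV_{\ea}/2$. For $l>\delta n$, Chebyshev's inequality bounds the probability in the lemma by $O(1/n)$.

For $0\le l\le\delta n$, the conditional variance is at least $n\sV_{\ea}/2$. By (\ref{eq:mgf}), the standardized variable has characteristic function $\exp(-t^{2}/2+O(|t|^{3}/\sqrt{n}))$ for $|t|\le\sqrt{n}/c$. Esseen's smoothing inequality \cite[Ch.~XVI]{feller} then shows that the probability equals
\[
\Q\bigg(\frac{y\sqrt{n}+\lambda_{\ea}l}{\sqrt{n\sV_{\ea}-\kappa_{1}''(0)l}}\bigg)+O(n^{-1/2}).
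\]
For bounded $y$, the argument is at least $y/\sqrt{\sV_{\ea}}-O(l/n)+l/(c\sqrt{n})$, which is at least $y/\sqrt{\sV_{\ea}}$ for large $n$. For $k=k_{0}$ we have $l<1$, and the argument is $y/\sqrt{\sV_{\ea}}+O(n^{-1/2})$. Both claims follow.

\begin{thebibliography}{99}
\bibitem{hayashi} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{pureloss} V. Giovannetti, S. Guha, S. Lloyd, L. Maccone, J. H. Shapiro, and H. P. Yuen, ``Classical capacity of the lossy bosonic channel: The exact solution,'' \emph{Phys. Rev. Lett.}, vol. 92, 027902, 2004.
\bibitem{ggch} V. Giovannetti, R. Garc\'ia-Patr\'on, N. J. Cerf, and A. S. Holevo, ``Ultimate classical communication rates of quantum optical channels,'' \emph{Nature Photonics}, vol. 8, 2014.
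\bibitem{ww} M. M. Wilde and A. Winter, ``Strong converse for the classical capacity of the pure-loss bosonic channel,'' \emph{Probl. Inf. Transm.}, vol. 50, 2014.
\bibitem{bgww} B. Roy Bardhan, R. Garc\'ia-Patr\'on, M. M. Wilde, and A. Winter, ``Strong converse for the classical capacity of optical quantum communication channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{wrg} M. M. Wilde, J. M. Renes, and S. Guha, ``Second-order coding rates for pure-loss bosonic channels,'' \emph{Quantum Inf. Process.}, vol. 15, 2016.
\bibitem{omw} S. Khabbazi Oskouei, S. Mancini, and M. M. Wilde, ``Union bound for quantum information processing,'' \emph{Proc. R. Soc. A}, vol. 475, 2019.
\bibitem{tt} M. Tomamichel and V. Y. F. Tan, ``Second-order asymptotics for the classical capacity of image-additive quantum channels,'' \emph{Commun. Math. Phys.}, vol. 338, 2015.
\bibitem{songfang} Z. Song and K. Fang, ``Second-order classical capacity of several classes of quantum channels,'' arXiv:2612.05246, 2026.
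\bibitem{dtw} N. Datta, M. Tomamichel, and M. M. Wilde, ``On the second-order asymptotics for entanglement-assisted communication,'' \emph{Quantum Inf. Process.}, vol. 15, 2016.
\bibitem{ea1} ``Second-order entanglement-assisted classical capacity,'' arXiv:2612.20511, 2026.
\bibitem{ea2} ``Second-order duality of entanglement-assisted quantum channel coding and simulation,'' arXiv:2612.24957, 2026.
\bibitem{ghm} V. Giovannetti, A. S. Holevo, and A. Mari, ``Majorization and additivity for multimode bosonic Gaussian channels,'' \emph{Theor. Math. Phys.}, vol. 182, 2015.
\bibitem{lili} X. Li and C. T. Li, ``New second-order achievability bounds for coding with side information via type deviation convergence,'' arXiv:2510.20241, 2025.
\bibitem{ls} E. H. Lieb and J. P. Solovej, ``Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states,'' \emph{Commun. Math. Phys.}, vol. 348, pp. 567--578, 2016.
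\bibitem{decomp} R. Garc\'ia-Patr\'on, C. Navarrete-Benlloch, S. Lloyd, J. H. Shapiro, and N. J. Cerf, ``Majorization theory approach to the Gaussian channel minimum entropy conjecture,'' \emph{Phys. Rev. Lett.}, vol. 108, 110505, 2012.
\bibitem{kraus} J. S. Ivan, K. K. Sabapathy, and R. Simon, ``Operator-sum representation for bosonic Gaussian channels,'' \emph{Phys. Rev. A}, vol. 84, 042311, 2011.
\bibitem{fanizza} M. Fanizza, M. Rosati, M. Skotiniotis, J. Calsamiglia, and V. Giovannetti, ``Squeezing-enhanced communication without a phase reference,'' \emph{Quantum}, vol. 5, 2021.
\bibitem{hausladen} P. Hausladen, R. Jozsa, B. Schumacher, M. Westmoreland, and W. K. Wootters, ``Classical information capacity of a quantum channel,'' \emph{Phys. Rev. A}, vol. 54, 1996.
\bibitem{montanaro} A. Montanaro, ``On the distinguishability of random quantum states,'' \emph{Commun. Math. Phys.}, vol. 273, 2007.
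\bibitem{werner} R. F. Werner, ``Optimal cloning of pure states,'' \emph{Phys. Rev. A}, vol. 58, 1998.
\bibitem{swz} C. Simon, G. Weihs, and A. Zeilinger, ``Optimal quantum cloning via stimulated emission,'' \emph{Phys. Rev. Lett.}, vol. 84, 2000.
\bibitem{keli} K. Li, ``Second-order asymptotics for quantum hypothesis testing,'' \emph{Ann. Statist.}, vol. 42, 2014.
\bibitem{ycdp} W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{hw} A. S. Holevo and R. F. Werner, ``Evaluating capacities of bosonic Gaussian channels,'' \emph{Phys. Rev. A}, vol. 63, 032312, 2001.
\bibitem{kv} V. Kostina and S. Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{ajw} A. Anshu, R. Jain, and N. A. Warsi, ``Building blocks for communication over noisy quantum networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
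\bibitem{hn} M. Hayashi and H. Nagaoka, ``General formulas for capacity of classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{mw} W. Matthews and S. Wehner, ``Finite blocklength converse bounds for quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd ed. Wiley, 1971.
\end{thebibliography}

\end{document}
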